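# The stable category of a pretorsion theory and Vopěnka's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facchini and Finocchiaro turned the pretorsion theory of preordered sets into a torsion theory by passing to a stable category. Borceux, Campanini and Gran identified the universal property of this construction and asked whether it can be carried out for every pretorsion theory. We show that it cannot, even in a lextensive category, but that it can for every accessible pretorsion theory on a category with binary coproducts. For locally presentable categories, and already for one explicit presheaf topos, a positive answer is equivalent to Vopěnka's principle. For categories without empty hom-sets, we also determine when the stable category kills only the trivial morphisms, and we show that no finite list of first-order axioms expresses this.

## 1. Introduction

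### The problem

Let $\mathcal T,\mathcal F$ be full replete subcategories of a non-empty category $\mathcal C$. The objects of $\mathcal Z=\mathcal T\cap\mathcal F$, and the morphisms factoring through them, are called *trivial*. The pair $(\mathcal T,\mathcal F)$ is a *pretorsion theory* [FF] if every morphism from an object of $\mathcal T$ to an object of $\mathcal F$ is trivial, and every object $X$ has a *canonical sequence*
$$tX\xrightarrow{\ \varepsilon_X\ }X\xrightarrow{\ \eta_X\ }fX,\qquad tX\in\mathcal T,\quad fX\in\mathcal F .$$
This means that $\eta_X\varepsilon_X$ is trivial, that every $u$ with $\eta_Xu$ trivial factors uniquely through $\varepsilon_X$, and that every $v$ with $v\varepsilon_X$ trivial factors uniquely through $\eta_X$.

By [FFG], $\varepsilon_X$ is monic, $\eta_X$ is epic, $t$ is a coreflection onto $\mathcal T$, $f$ is a reflection onto $\mathcal F$, and $ftX$ is trivial. A *torsion theory* is a pretorsion theory whose trivial objects are zero objects.

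**Definition.** Let $\mathcal C$ have binary coproducts and a pretorsion theory. Let $\mathcal D$ have binary coproducts and a torsion theory. A functor $G:\mathcal C\to\mathcal D$ is *stabilizing* if it preserves binary coproducts, torsion objects, torsion-free objects and canonical sequences. A *stable category* of $\mathcal C$ is a stabilizing functor $\Sigma:\mathcal C\to\mathcal S$ such that every stabilizing $G$ equals $H\Sigma$ for a unique stabilizing $H$.

This is the universal property of [BCG1, BCG2], where finite coproducts are used. The difference is immaterial. If $\mathcal C$ has an initial object $0$, the two coprojections of $G0+G0$ coincide, so $G0$ is a zero object.

**Size.** We fix a Grothendieck universe, to which the words "small" and "class" refer. As usual, a *category* has a class of objects and small hom-sets. If the hom-sets are unrestricted, we speak of a *big category*. *Vopěnka's principle* says that there is no proper class of graphs without homomorphisms between distinct members [AR, Chapter 6].

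### Previous results

The first stable category was constructed in [FF], for preordered sets. It was extended to preorders in a pretopos, and shown to be universal, in [BCG1]. Borceux, Campanini and Gran then asked [BCG2, Introduction]:

> is it possible to associate a universal torsion theory with *any* given pretorsion theory?

They proved that the stable category exists when $\mathcal C$ is lextensive and $\mathcal Z$ is closed under both binary coproducts and complemented subobjects. Campanini and Fedele [CF] treated additive categories. Borceux and Clementino [BC] replaced complemented subobjects by compatible coherent systems of subobjects, in categories with a strict initial object. Michel [Mi] treated preordered groups, with a different universal property.

### New results

With big categories allowed, the problem has a formal solution (Proposition 2.2). This solution may contain many morphisms that do not come from $\mathcal C$, and the existence problem is to control them.

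**Theorem A.** *There is a pretorsion theory on a lextensive category that has no stable category. Its trivial objects can be chosen closed under coproducts, or closed under complemented subobjects.*

Thus the question has a negative answer, and neither closure hypothesis of [BCG2] can be dropped. Theorem A uses no large cardinal hypothesis.

**Theorem B.** *Let $(\mathcal T,\mathcal F)$ be a pretorsion theory on a category $\mathcal C$ with binary coproducts. If $\mathcal C$, $\mathcal T$ and $\mathcal F$ are accessible, then the stable category exists.*

No exactness or closure property is assumed. For example, Theorem B applies to internal preorders in any variety of algebras [FFG2] and to preordered groups, since in these cases all three categories are defined by universal Horn theories.

Let $\mathbb D$ be the finite category generated by
$$\Gamma_1\rightrightarrows\Gamma_0\to D\to Q_1\rightrightarrows Q_0,\qquad P,$$
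where $P$ is an isolated object, subject to the equality of the two composites $\Gamma_1\to D$.

**Theorem C.** *The following are equivalent.*

1. *Vopěnka's principle.*
2. *Every pretorsion theory on a locally presentable category has a stable category.*
3. *Every pretorsion theory on the topos $\mathbf{Set}^{\mathbb D}$ has a stable category.*

Vopěnka's principle implies the existence of measurable cardinals and is consistent relative to a huge cardinal [AR, Appendix]. Granting the consistency of a huge cardinal, the usual axioms therefore do not decide statements 2 and 3.

Call a stabilizing functor $G$ *non-degenerate* if $Gu=0$ only when $u$ is trivial. This is a basic property of the stable categories of [FF, BCG2]. To describe when it holds, consider four *moves* on pairs of parallel morphisms of $\mathcal C$:

- (m1) $(u,v)\mapsto(bua,\,bva)$;
- (m2) $(u,v)\mapsto(u+1_Y,\,v+1_Y)$;
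- (m3) $(\varepsilon u,\varepsilon v)\mapsto(u,v)$;
- (m4) $(u\eta,v\eta)\mapsto(u,v)$.

Here any choice of coproducts and canonical sequences is allowed. Let $(\mathrm H_n)$ be the following condition: if $(u,v)$ is obtained from a pair of parallel trivial morphisms by at most $n$ moves, and $u$ is trivial, then $v$ is trivial.

**Theorem D.** *Let $\mathcal C$ have a pretorsion theory, binary coproducts and no empty hom-sets.*

1. *A non-degenerate stabilizing functor exists if and only if $(\mathrm H_n)$ holds for all $n$. In that case the stable category exists and is non-degenerate. It is the quotient of $\mathcal C$ that identifies the two members of each pair obtained from parallel trivial morphisms by moves.*
2. *No single first-order sentence about $(\mathcal C,\mathcal T,\mathcal F)$ is equivalent to this condition, even for small pointed $\mathcal C$.*

The hypothesis on hom-sets holds in every pointed category and in the category of non-empty preorders used in [FF]. It is necessary if a quotient of $\mathcal C$ is to be pointed. Theorem D is analogous to Mal'cev's theorems on embedding semigroups in groups [Ma].

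## 2. The formal solution

**Lemma 2.1.** *Let $G$ be stabilizing and let $Z$ be trivial.*

1. *$G$ sends trivial objects to zero objects and trivial morphisms to zero morphisms.*
2. *$G$ inverts every coprojection $X\to X+Z$.*
3. *If $X+Z\in\mathcal T$, then $G\varepsilon_X$ is invertible.*

*Proof.* The object $GZ$ is both torsion and torsion-free, which gives (1). Then (2) follows from preservation of coproducts. In (3), $GX\cong G(X+Z)$ is torsion, so $G\eta_X=0$. Its kernel $G\varepsilon_X$ is therefore invertible. ∎

Call an identity-on-objects functor $\mathcal C\to\mathcal M$ into a big category a *model* if:

- (a) trivial objects are zero objects of $\mathcal M$, and $\mathcal M(T,F)$ is a singleton for $T\in\mathcal T$, $F\in\mathcal F$;
- (b) it preserves binary coproducts;
- (c) $\varepsilon_X=\ker\eta_X$ and $\eta_X=\operatorname{coker}\varepsilon_X$ in $\mathcal M$, for all $X$.

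The closures of $\mathcal T$ and $\mathcal F$ under isomorphism then form a torsion theory in $\mathcal M$, and the functor is stabilizing. The following construction is of a standard kind; compare the prototype of a sketch [BE].

**Proposition 2.2.** *There is a model $\Sigma:\mathcal C\to\mathcal S$ with the following properties.*

1. *Every stabilizing functor $G$ from $\mathcal C$ to a big category equals $H\Sigma$ for a unique functor $H$, and $H$ is stabilizing.*
2. *Let $\mathcal G$ be a collection of morphisms of $\mathcal S$ that contains all $\Sigma u$ and all zero morphisms, and is closed under composition and copairing. Suppose that $v\in\mathcal G$ whenever $\varepsilon v\in\mathcal G$ or $v\eta\in\mathcal G$. Then $\mathcal G$ contains every morphism.*
3. *If $\mathcal C$ is small, so is $\mathcal S$.*

*Proof.* Models are the algebras of a finitary essentially algebraic theory with one sort for each ordered pair of objects.

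The constants are the morphisms of $\mathcal C$ and a zero in each sort. The total operations are composition and copairing. The partial operations are $u\mapsto\varepsilon_X\backslash u$, defined when $\eta_Xu=0$, and $u\mapsto u/\eta_X$, defined when $u\varepsilon_X=0$. The equations are:

- the category axioms, and the identities and composition table of $\mathcal C$;
- $0u=0$, $u0=0$, $1_Z=0$ for $Z\in\mathcal Z$, and $u=0$ for $u:T\to F$ with $T\in\mathcal T$, $F\in\mathcal F$;
- $[u_1,u_2]\iota_i=u_i$ and $[w\iota_1,w\iota_2]=w$;
- $\varepsilon(\varepsilon\backslash u)=u$, $\varepsilon\backslash(\varepsilon v)=v$, $(u/\eta)\eta=u$ and $(v\eta)/\eta=v$.

Since the extra operations are determined by universal properties, homomorphisms are exactly the functors under $\mathcal C$. An essentially algebraic theory has an initial algebra [AR, §3.D], which is small if the theory is small. Let $\mathcal S$ be this algebra. It has no proper subalgebra, which gives (2).

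Given $G:\mathcal C\to\mathcal D$, the formula $\mathcal M(X,Y)=\mathcal D(GX,GY)$ defines a model. Functors $H$ with $H\Sigma=G$ correspond to homomorphisms $\mathcal S\to\mathcal M$, so there is exactly one. It is stabilizing because the coproducts, torsion objects, torsion-free objects and canonical sequences of $\mathcal S$ all come from $\mathcal C$ up to isomorphism. ∎

So a stable category exists as soon as the hom-sets of $\mathcal S$ are small.

**Remark 2.3.** If coproducts are omitted from the definition, the problem always has a simple solution. Take the Rees quotient of $\mathcal C$, whose morphisms $X\to Y$ are the non-trivial ones together with a symbol $0$.

Suppose $\varepsilon u=ba$, where $b$ has trivial domain. Then $b=\varepsilon b'$, so $u=b'a$ is trivial. Hence $\varepsilon$ remains monic in the Rees quotient, and it is the kernel of $\eta$ there. Dually, $\eta$ is the cokernel of $\varepsilon$. The universal property is immediate. When $\mathcal C$ has a trivial strict initial object, this version of the problem was solved in [BC].

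## 3. Proof of Theorem B

We use two facts about accessible categories.

- Left and right adjoints between accessible categories are accessible [AR, 2.23].
- An accessible functor is $\kappa$-accessible and preserves $\kappa$-presentable objects for arbitrarily large regular $\kappa$ [AR, 2.19].

Let $\Sigma:\mathcal C\to\mathcal S$ be as in Proposition 2.2 and fix an object $K_0$. We show that $\mathcal S(K_0,Y)$ is small for every $Y$.

By the first fact, $(t,f):\mathcal C\to\mathcal C\times\mathcal C$ is accessible. Choose $\kappa$ such that $\mathcal C$ is $\kappa$-accessible, $K_0$ is $\kappa$-presentable, and $t,f$ preserve $\kappa$-filtered colimits and $\kappa$-presentable objects.

Let $\mathcal K$ be a small full subcategory of $\kappa$-presentable objects that contains $K_0$, meets every isomorphism class of such objects, and is closed under $t$, $f$ and $+$. A *presentation* of $X$ means an expression $X=\operatorname{colim}X_i$ as a $\kappa$-filtered colimit of objects of $\mathcal K$. Presentations of $X$ and $X'$ yield presentations
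$$tX=\operatorname{colim}tX_i,\qquad fX=\operatorname{colim}fX_i,\qquad X+X'=\operatorname{colim}_{(i,i')}(X_i+X'_{i'}).\tag{1}$$
In particular, a torsion object has a presentation by torsion objects, and a torsion-free object has one by torsion-free objects. A trivial object $Z\cong ftZ$ has one by trivial objects.

**Step 1: restriction to $\mathcal K$.** By the last observation, a trivial morphism between objects of $\mathcal K$ factors through a trivial object of $\mathcal K$. So the pretorsion theory restricts to $\mathcal K$.

Let $\sigma:\mathcal K\to\mathcal S_0$ be its stable category from Proposition 2.2. It is small. There is a unique functor $J:\mathcal S_0\to\mathcal S$ with $J\sigma=\Sigma|_{\mathcal K}$.

**Step 2: a model with small hom-sets.** For $X\in\mathcal C$ define a presheaf on $\mathcal S_0$ by
$$LX=\operatorname*{colim}_{(K\to X)\in\mathcal K/X}\mathcal S_0(-,K)=\int^{K\in\mathcal K}\mathcal C(K,X)\times\mathcal S_0(-,K).$$
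The second expression shows that $L$ preserves $\kappa$-filtered colimits. For $K\in\mathcal K$ we may take $LK=\mathcal S_0(-,K)$.

Put $\mathcal M(X,Y)=\operatorname{Nat}(LX,LY)$. For any presentations of $X$ and $Y$,
$$\mathcal M(X,Y)=\lim_i\ \operatorname*{colim}_j\ \mathcal S_0(X_i,Y_j).\tag{2}$$
We check that $L:\mathcal C\to\mathcal M$ is a model.

For (a), use presentations by trivial, torsion or torsion-free objects as appropriate. All the sets $\mathcal S_0(X_i,Y_j)$ in (2) are then singletons.

For (b) and (c), we have natural isomorphisms of pointed sets
$$\begin{aligned}
\mathcal S_0(X_i+X'_{i'},Y_j)&\cong\mathcal S_0(X_i,Y_j)\times\mathcal S_0(X'_{i'},Y_j),\\
\mathcal S_0(X_i,tY_j)&\cong\ker\big(\mathcal S_0(X_i,Y_j)\to\mathcal S_0(X_i,fY_j)\big),\\
\mathcal S_0(fX_i,Y_j)&\cong\ker\big(\mathcal S_0(X_i,Y_j)\to\mathcal S_0(tX_i,Y_j)\big).
\end{aligned}$$
Binary products and kernels of pointed sets commute with limits and with filtered colimits. Hence (1) and (2) give (b) and (c).

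We obtain $R:\mathcal S\to\mathcal M$ with $R\Sigma=L$. By uniqueness in Proposition 2.2(1), applied to $\mathcal K$, the composite $RJ$ is the Yoneda embedding.

**Step 3: a map back.** Let $K\in\mathcal K$. An element of $\mathcal M(K,Y)=LY(K)$ is represented by a pair $(y,s)$, with $s:K\to K'$ in $\mathcal S_0$ and $y:K'\to Y$ in $\mathcal C$. Since $J\sigma=\Sigma|_{\mathcal K}$, there is a well-defined map
$$\theta:\mathcal M(K,Y)\to\mathcal S(K,Y),\qquad (y,s)\mapsto\Sigma y\circ Js .$$
It is natural in $K\in\mathcal S_0$ and in $Y\in\mathcal C$. Thus the self-map $\pi=\theta R$ of $\mathcal S(K,Y)$ satisfies
$$\pi(1_K)=1_K,\qquad \pi(\Sigma y\circ w\circ Js)=\Sigma y\circ\pi(w)\circ Js.\tag{3}$$
Call $w:K\to Y$ *fixed* if $\pi(w)=w$. By (3) and the definition of $\theta$, the fixed morphisms are exactly those of the form $\Sigma y\circ Js$.

**Step 4: every morphism with domain in $\mathcal K$ is fixed.** Call $u:X\to Y$ in $\mathcal S$ *good* if $u\circ\Sigma x$ is fixed for every $x:K\to X$ in $\mathcal C$ with $K\in\mathcal K$. We verify the hypotheses of Proposition 2.2(2) for the good morphisms.

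*Generators.* Each $\Sigma u$ is good. Zero morphisms are good, since $0:K\to Y$ equals $\Sigma y\circ J0$ for any object $y$ of the non-empty category $\mathcal K/Y$.

*Composition.* If $u$ is good and $w=\Sigma x\circ Js$ is fixed, then $uw$ is fixed. Hence composites of good morphisms are good.

*Copairing.* Let $u_1:X\to Y$ and $u_2:X'\to Y$ be good. By (1), any $x:K\to X+X'$ factors through some $x_1+x_2:K_1+K_2\to X+X'$ with $K_1,K_2\in\mathcal K$. So it suffices to show that $w=[u_1,u_2]\circ\Sigma(x_1+x_2)$ is fixed. Each $w\iota_i=u_i\circ\Sigma x_i$ is fixed, so (3) gives
$$\pi(w)\iota_i=\pi(w\iota_i)=w\iota_i .$$
Hence $\pi(w)=w$.

*Cancelling $\varepsilon$.* Let $\varepsilon v$ be good and put $w=v\circ\Sigma x$. By (3), $\varepsilon\pi(w)=\pi(\varepsilon w)=\varepsilon w$. Since $\varepsilon$ is monic in $\mathcal S$, the morphism $w$ is fixed.

*Cancelling $\eta$.* Let $v:fX\to Y$ be such that $v\eta_X$ is good. By (1), any $x:K\to fX$ factors through $f(x')$ for some $x':K'\to X$ with $K'\in\mathcal K$. So it suffices to show that $w=v\circ\Sigma f(x')$ is fixed. The morphism $w\eta_{K'}=v\eta_X\circ\Sigma x'$ is fixed, so (3) gives $\pi(w)\eta_{K'}=w\eta_{K'}$. Since $\eta_{K'}$ is epic in $\mathcal S$, the morphism $w$ is fixed.

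Therefore all morphisms are good. Taking $x=1_{K_0}$ shows that $\theta$ maps the small set $LY(K_0)$ onto $\mathcal S(K_0,Y)$. ∎

## 4. Pretorsion theories with no stable category

We use Lemma 2.1(3) to force a proper class of morphisms to become invertible, and then show that the resulting fractions are distinct. Localizations with large hom-sets are known in other settings; see [CN].

Let $\mathcal E$ be a category with an initial object $0$ and a proper class of objects $A_\alpha$ such that
$$\mathcal E(A_\alpha,A_\beta)=\varnothing\quad\text{for }\alpha\ne\beta .$$
An object $E$ has *rank* $0$, $1$ or $2$ according as it receives a morphism from none, exactly one, or at least two of the $A_\alpha$. If the rank is $1$, the unique such $\alpha$ is its *type*.

Rank does not decrease along morphisms, and a morphism between objects of rank $1$ preserves the type. The object $A_\alpha$ has rank $1$ and type $\alpha$. The object $0$ has rank $0$, since it maps to every $A_\beta$.

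### The category

An object of $\mathcal C(\mathcal E)$ consists of:

- a quiver, that is, a directed multigraph;
- a set of *tags*, where each tag $x$ is attached to an edge $e(x)$ and carries a *label* $E_x\in\mathcal E$;
- a further set, whose elements are called *switches*.

A morphism $u$ consists of a quiver morphism, a map of switches, a map of tags commuting with $e$, and a morphism $E_x\to E_{u(x)}$ for each tag $x$.

The hom-sets are small and coproducts are disjoint unions. A morphism into a disjoint union decomposes its domain accordingly, so $\mathcal C(\mathcal E)$ is extensive. If $\mathcal E$ has finite limits, then so does $\mathcal C(\mathcal E)$: take limits of the underlying sets, and label each tag by the corresponding limit of labels. In that case $\mathcal C(\mathcal E)$ is lextensive.

### The pretorsion theory

The rank and type of a tag are those of its label. Call a tag of $X$ *heavy* if it has rank $2$, or if it has rank $1$ and $X$ has at least one switch. Morphisms send heavy tags to heavy tags. Put
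$$\mathcal T=\{X:\text{every tag is heavy}\},\qquad\mathcal F=\{X:\text{every edge is a loop}\}.$$
Let $tX$ be obtained by deleting the tags that are not heavy. Let $fX$ be obtained by identifying the vertices within each connected component of the quiver, and changing nothing else.

**Lemma 4.1.** *$(\mathcal T,\mathcal F)$ is a pretorsion theory with canonical sequences $tX\to X\to fX$. Its trivial objects are closed under coproducts.*

*Proof.* We claim that a morphism into $X$ is trivial if and only if it sends all edges to loops and all tags to heavy tags. Necessity is clear. Conversely, such a morphism factors through the subobject of $X$ formed by all vertices, all switches, the loops, and the heavy tags attached to loops. This subobject is trivial.

It follows that all morphisms from $\mathcal T$ to $\mathcal F$ are trivial. Next, $\eta_Xu$ is trivial exactly when $u$ sends all tags to heavy tags, that is, when $u$ factors through $tX$. Similarly, $v\varepsilon_X$ is trivial exactly when $v$ sends all edges to loops, that is, when $v$ factors through $fX$. Both factorizations are unique.

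Finally, coprojections preserve loops and heavy tags, which gives the last assertion. ∎

### A proper class of fractions

Let $I$ be the object with one edge $b$ joining two distinct vertices, and with no tags or switches. For $E\in\mathcal E$, let $I[E]$ be $I$ together with one tag $x$, attached to $b$ and labelled $E$. Consider the evident morphisms
$$I[0]\xrightarrow{\ p_\alpha\ }I[A_\alpha]\xleftarrow{\ j_\alpha\ }I .$$
The tag of $I[A_\alpha]$ is not heavy, so $j_\alpha=\varepsilon_{I[A_\alpha]}$.

Let $Z$ consist of a single switch. Then $Z$ is trivial and $I[A_\alpha]+Z\in\mathcal T$. By Lemma 2.1(3), every stabilizing functor $G$ inverts $j_\alpha$. So we may define
$$\nu^G_\alpha=(Gj_\alpha)^{-1}\circ Gp_\alpha:\ G(I[0])\to GI .$$
The domain and codomain do not depend on $\alpha$.

Let $\mathcal A$ be the abelian category whose objects are linear maps $W\to W'$ of rational vector spaces. It has a torsion theory in which the torsion objects are the surjections and the torsion-free objects are the maps with $W=0$.

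**Lemma 4.2.** *For every index $\gamma$ there is a stabilizing functor $G:\mathcal C(\mathcal E)\to\mathcal A$ such that $\nu^G_\gamma\neq\nu^G_\alpha$ for all $\alpha\ne\gamma$.*

*Proof.* Put $\chi(\gamma)=1$ and $\chi(\alpha)=0$ for $\alpha\neq\gamma$. Let $VX$ be the vector space with a generator $[c]$ for each edge $c$ of $X$, a generator $[y]$ for each tag $y$, and the relations
$$\begin{aligned}
{}[c]&=0&&\text{if $c$ is a loop},\\
[y]&=\chi(\alpha)\,[e(y)]&&\text{if $y$ has rank $1$ and type $\alpha$},\\
[y]&=0=[e(y)]&&\text{if $y$ has rank $2$}.
\end{aligned}$$
Morphisms respect these relations. The only case to check is a tag of rank $1$ sent to a tag of rank $2$, and then both sides of its relation are sent to zero. So $V$ is a functor.

Call an edge *free* if it is not a loop and has no tag of rank $2$ attached. Each tag of rank $1$ occurs in exactly one relation, which eliminates it. Hence
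$$VX\text{ has as a basis the free edges together with the tags of rank }0.\tag{4}$$
By (4), $VtX$ has as a basis the free edges of $X$, and $VfX$ has as a basis the rank $0$ tags of $X$. Therefore
$$0\to VtX\to VX\to VfX\to0\tag{5}$$
is exact. These bases do not depend on the switches, so both $V$ and $Vt$ preserve coproducts.

Define $GX=(V\varepsilon_X:VtX\to VX)$. This functor preserves coproducts. If $X\in\mathcal T$, then $GX$ is an isomorphism of vector spaces, hence a torsion object. If $X\in\mathcal F$, then $VtX=0$, so $GX$ is torsion-free. The canonical sequence of $X$ is sent to
$$(VtX\xrightarrow{=}VtX)\longrightarrow(VtX\to VX)\longrightarrow(0\to VfX),$$
which is short exact by (5). So $G$ is stabilizing.

Finally, the second component of $\nu^G_\alpha$ sends $[x]\in V(I[0])$ to $\chi(\alpha)[b]$, and $[b]\ne0$ in $VI$. ∎

**Proposition 4.3.** *There is no stabilizing functor from $\mathcal C(\mathcal E)$ to a category with small hom-sets through which all stabilizing functors $\mathcal C(\mathcal E)\to\mathcal A$ factor, even up to isomorphism. In particular, there is no stable category.*

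*Proof.* Suppose $\Sigma$ were such a functor. The morphisms $\nu^\Sigma_\alpha$ lie in one small set, so $\nu^\Sigma_\gamma=\nu^\Sigma_\delta$ for some $\gamma\ne\delta$. Then $\nu^G_\gamma=\nu^G_\delta$ for every $G\cong H\Sigma$. This contradicts Lemma 4.2. ∎

### Proof of Theorem A

Let $\mathcal E$ be the lattice consisting of a bottom element $0$, a top element $1$, and pairwise incomparable elements $A_\alpha$ indexed by the ordinals. Then $\mathcal C(\mathcal E)$ is lextensive. Lemma 4.1 and Proposition 4.3 give an example whose trivial objects are closed under coproducts.

For the second example, keep $\mathcal C(\mathcal E)$, $\mathcal T$ and $t$. Let $\mathcal Z'$ consist of the objects with at most one vertex, at most one edge, at most one switch and at most one tag, the tag being labelled $1$. Put $\mathcal F'=\{X:tX\in\mathcal Z'\}$. Then $\mathcal T\cap\mathcal F'=\mathcal Z'$, and this class is closed under complemented subobjects. Every morphism from an object of $\mathcal T$ to $F\in\mathcal F'$ factors through $tF\in\mathcal Z'$.

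Form $f'X\in\mathcal F'$ by identifying all vertices, all edges, all switches and all heavy tags of $X$, and labelling the merged tag $1$. The other tags are kept. The projection $\eta':X\to f'X$ is surjective on each underlying set, and it is epic because $\mathcal E$ is a poset.

Tags that are not heavy remain so in $f'X$. Hence, if $\eta'u$ factors through $\mathcal Z'$, then $u$ factors uniquely through $tX$. If $v\varepsilon_X$ factors through $\mathcal Z'$, then $v$ makes all the above identifications and sends heavy tags to a tag labelled $1$. So $v$ factors uniquely through $\eta'$. Thus $(\mathcal T,\mathcal F')$ is a pretorsion theory.

The single switch is still trivial. All edges of objects of $\mathcal F'$ are loops, and $\eta'$ is bijective on tags of rank $0$. These are the only properties of $\mathcal F$ and $f$ used after Lemma 4.1. So Proposition 4.3 also holds for $(\mathcal T,\mathcal F')$. ∎

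## 5. Proof of Theorem C

**(1)⇒(2).** Under Vopěnka's principle, every full subcategory of a locally presentable category has a small dense subcategory [AR, 6.6], and every cocomplete category with a small dense subcategory is locally presentable [AR, 6.14].

If $\mathcal C$ is locally presentable, its coreflective subcategory $\mathcal T$ and its reflective subcategory $\mathcal F$ are cocomplete. Hence they are locally presentable, and Theorem B applies.

**(2)⇒(3).** Presheaf toposes are locally presentable.

**(3)⇒(1).** Suppose that Vopěnka's principle fails. Graphs form a full subcategory of the category $\mathcal E$ of quivers, so $\mathcal E$ contains a proper class of objects $A_\alpha$ as in Section 4.

A family of quivers indexed by a set $D$ amounts to a quiver $\Gamma_1\rightrightarrows\Gamma_0$ with a map $\Gamma_0\to D$ that takes the same value at both ends of each edge. Taking $D$ to be the set of tags, $Q_1\rightrightarrows Q_0$ the underlying quiver and $P$ the set of switches gives an equivalence
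$$\mathcal C(\mathcal E)\simeq\mathbf{Set}^{\mathbb D}.$$
The conclusion of Proposition 4.3 is invariant under equivalence, so (3) fails. ∎

## 6. Non-degeneracy

In this section $\mathcal C$ has binary coproducts and no empty hom-sets. In particular, there is a trivial morphism between any two objects.

### The criterion

**Lemma 6.1.** *Let $\mathcal R$ be a class of parallel pairs closed under the four moves, and let $\sim$ be the equivalence relation it generates. Assume that:*

- (i) *for $(u,v)\in\mathcal R$, the morphism $u$ is trivial if and only if $v$ is;*
- (ii) *any two parallel trivial morphisms are related by $\sim$;*
- (iii) *$Gu=Gv$ for every $(u,v)\in\mathcal R$ and every stabilizing $G$.*

*Then $\mathcal C\to\mathcal C/{\sim}$ is a non-degenerate stable category.*

*Proof.* By (m1), $\sim$ is a congruence. By (i) and (ii), the trivial morphisms form exactly one class in each hom-set. So trivial objects become zero objects, and exactly the trivial morphisms become zero. This gives condition (a) for a model, and non-degeneracy.

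Since $[u,w]=[1,w](u+1)$, the moves (m1) and (m2) show that copairing respects $\sim$ in the first variable. By symmetry it does so in the second. This gives (b).

For (c), suppose that $\eta w$ becomes zero. Then it is trivial, so $w$ factors through $\varepsilon$. For uniqueness, let $\varepsilon u\sim\varepsilon v$ and choose a chain
$$\varepsilon u=w_0,\ w_1,\ \dots,\ w_r=\varepsilon v$$
in which consecutive terms form a pair of $\mathcal R$ in one order or the other. Each $\eta w_i$ is equivalent to $\eta\varepsilon u$, hence trivial. So $w_i=\varepsilon u_i$, with $u_0=u$ and $u_r=v$. By (m3), $u\sim v$. The cokernel property follows dually, using (m4).

Thus the quotient is a model. By (iii), every stabilizing functor factors uniquely through it. The induced functor is stabilizing, as in Proposition 2.2. ∎

**Proof of Theorem D(1).** Let $\mathcal R$ consist of all pairs obtained from parallel trivial morphisms by finitely many moves. It is symmetric.

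For a stabilizing $G$, the equality $Gu=Gv$ holds for parallel trivial morphisms. Each move preserves this equality, because $G$ preserves coproducts, $G\varepsilon$ is monic and $G\eta$ is epic. So (iii) holds.

If some $G$ is non-degenerate, (iii) implies every $(\mathrm H_n)$. Conversely, the conditions $(\mathrm H_n)$ give (i), while (ii) holds by definition. Lemma 6.1 then applies. ∎

In many cases one axiom suffices.

**Corollary 6.2.** *Suppose also that $\mathcal C$ has a terminal object, and that $\varepsilon_Y+1_Z:tY+Z\to Y+Z$ is the torsion coreflection for all $Y$ and all trivial $Z$. Then a non-degenerate stable category exists if and only if the following holds.*

(R) *For $Z$ trivial, $h:X\to Y+Z$ and $b:Z\to Y$, if $[1,b]h$ is trivial then $h$ is trivial.*

*In that case it is the quotient of $\mathcal C$ by the equivalence relation generated by the pairs $([1,b]h,\,[1,b']h)$.*

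*Proof.* By Lemma 2.1(2), a stabilizing functor sends every $[1,b]$ to the inverse of the coprojection. This shows that (R) is necessary, even without the extra hypotheses. It also gives (iii) for the class $\mathcal R$ of displayed pairs.

Assume (R). Then (i) holds. For (ii), fix a point $1\to Y$ and consider a trivial morphism $ba:X\to Z\to Y$. Take $h=\iota_2a$ and let $b'$ be the composite $Z\to1\to Y$. This relates $ba$ to the fixed morphism $X\to1\to Y$.

Closure under (m1) follows from $c[1,b]=[1,cb](c+1)$. Closure under (m2) follows by reordering summands.

For (m3), let $(\varepsilon_Yu,\varepsilon_Yv)=([1,b]h,[1,b']h)$. The morphism $[1,\eta_Yb](\eta_Y+1)h=\eta_Y\varepsilon_Yu$ is trivial, so $(\eta_Y+1)h$ is trivial by (R). Since $\eta_{Y+Z}$ factors through $\eta_Y+1$, we get $h=(\varepsilon_Y+1)h_0$. Write $b=\varepsilon_Yb_0$ and $b'=\varepsilon_Yb'_0$. Then $(u,v)=([1,b_0]h_0,[1,b_0']h_0)$.

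For (m4), let $(u\eta,v\eta)=([1,b]h,[1,b']h)$. By (R), $h\varepsilon$ is trivial, so $h=h_0\eta$. Then $(u,v)=([1,b]h_0,[1,b']h_0)$. Now apply Lemma 6.1. ∎

**Examples.** For non-empty preorders, (R) holds and Corollary 6.2 gives the congruence of [FF]. The clopen subset occurring there is $h^{-1}(Z)$. In an additive category, (R) holds because the trivial morphisms form an additive ideal, and we recover the additive quotient by $\mathcal Z$.

For preordered groups, a morphism is trivial when it kills the positive cone [Mi]. Let $Y=\langle y\rangle$ be infinite cyclic with every element positive, and let $Z=\langle z\rangle$ be infinite cyclic and discretely ordered. The element $y\cdot zy^{-1}z^{-1}\ne1$ is positive in $Y+Z$ and is killed by $[1,0]$. It defines a morphism from the ordered group $\mathbb Z$ that violates (R). So the stable category of preordered groups, in the sense of this paper, exists by Theorem B but is degenerate.

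### No finite axiomatization

**Proposition 6.3.** *For each $n\ge1$ there is a pretorsion theory on a pointed locally finitely presentable category $\mathcal C_n$ that satisfies $(\mathrm H_{n-1})$ and has a non-trivial object killed by every stabilizing functor.*

*Proof.* An object of $\mathcal C_n$ consists of:

- pointed sets $A,X_0,\dots,X_n$, with all base points written $0$;
- operations $X_{k-1}\times A\to X_k$, written $x\cdot a$, for $1\le k\le n$;
- a binary relation $\rho$ on each $X_k$ with $1\le k<n$.

The axioms, imposed wherever they make sense, are
$$x\cdot0=0,\qquad(x\cdot a)\cdot a'=0\cdot a',$$
$$x\mathrel\rho x,\qquad(x\cdot a)\mathrel\rho(x'\cdot a),\qquad x\mathrel\rho x'\Rightarrow(x=0\Leftrightarrow x'=0).$$
Morphisms are homomorphisms. This is a universal Horn theory, so $\mathcal C_n$ is locally finitely presentable. The structure with all sorts zero is a zero object.

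Let $\mathcal T$ be given by $A=0$, and $\mathcal F$ by $X_1=\dots=X_n=0$. A morphism is trivial exactly when it vanishes on $A,X_1,\dots,X_n$. Let $tX$ be the substructure obtained by replacing $A$ with $0$, and let $fX$ be the quotient collapsing $X_1,\dots,X_n$.

Then $\eta u$ is trivial exactly when $u$ vanishes on $A$, that is, when $u$ factors through $tX$. Likewise, $v\varepsilon$ is trivial exactly when $v$ vanishes on $X_1,\dots,X_n$, that is, when $v$ factors through $fX$. Both factorizations are unique, so this is a pretorsion theory.

*Condition $(\mathrm H_{n-1})$ holds.* Call a parallel pair $(u,v)$ with domain $X$ *$m$-close* if:

- $u$ and $v$ agree on $A$ and on every $X_k$ with $k>m$;
- $u(x)\mathrel\rho v(x)$ for all $x\in X_k$ with $1\le k<n$.

Parallel trivial morphisms are $0$-close. The move (m1) preserves $m$-closeness. So do (m3) and (m4), since $\varepsilon$ is the inclusion of a substructure and $\eta$ is surjective.

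A coproduct $X+Y$ is generated by the images of $X$ and $Y$. By the second axiom, each of its elements either comes from a summand, or equals $x\cdot a$ where each of $x$ and $a$ comes from a summand. Suppose $(u,v)$ is $m$-close. Then $u+1$ and $v+1$ satisfy both conditions on elements coming from a summand. They agree on such a product $x\cdot a$ in sort $k>m+1$, because they agree on $x$ and on $a$. In every sort carrying $\rho$, their values on $x\cdot a$ are related, by the fourth axiom. So $(u+1,v+1)$ is $(m+1)$-close.

After at most $n-1$ moves, a pair therefore agrees on $A$ and $X_n$ and is $\rho$-related on $X_1,\dots,X_{n-1}$. By the last axiom, one member is trivial if and only if the other is.

*A non-trivial object is killed.* In the structures below, unmentioned sorts and products are zero, and $\rho$ relates two elements when both are zero or both are non-zero.

For $0\le k\le n$, let $U_k$ have $X_k=\{0,g\}$ and let $W_k$ have $X_k=\{0,p,q\}$. Morphisms out of $U_k$ correspond to elements of sort $k$. Let $p_k,q_k:U_k\to W_k$ correspond to $p$ and $q$. We show by induction that $Gp_k=Gq_k$ for every stabilizing $G$.

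For $k=0$, both morphisms are trivial. For $k\ge1$, define $N$ by
$$A=\{0,a\},\qquad X_{k-1}=\{0,p,q\},\qquad X_k=\{0,p',q'\},$$
with $0\cdot a=p\cdot a=p'$ and $q\cdot a=q'$ for the three elements of $X_{k-1}$. This structure satisfies the axioms.

Let $i:W_{k-1}\to N$ be the inclusion, and let $h:U_k\to U_{k-1}+N$ correspond to $g\cdot a$. The morphisms
$$[ip_{k-1},1]h,\quad[iq_{k-1},1]h:\ U_k\to N$$
correspond to $p'$ and $q'$. By induction and preservation of coproducts, $G$ identifies them. Both factor through $tN$, and $G\varepsilon_N$ is monic, so $G$ identifies the two factorizations $U_k\to tN$. Compose these with the morphism $tN\to W_k$ that kills $X_{k-1}$ and sends $p',q'$ to $p,q$. This gives $Gp_k=Gq_k$.

The sort $X_n$ carries no relation $\rho$, so there is a morphism $r:W_n\to U_n$ with $r(p)=g$ and $r(q)=0$. Then
$$1_{GU_n}=G(rp_n)=G(rq_n)=0,$$
although $U_n$ is not trivial. ∎

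**Proof of Theorem D(2).** Work in the first-order language of categories with predicates for $\mathcal T$ and $\mathcal F$. Being a pretorsion theory on a pointed category with binary coproducts is expressed by a sentence $\psi$. Each $(\mathrm H_n)$ is also a sentence.

Suppose that a sentence $\varphi$ is equivalent to the conjunction of all the $(\mathrm H_n)$ on small models of $\psi$. By the downward Löwenheim–Skolem theorem, the equivalence holds for models of any size. By compactness, there is an $n\ge1$ such that $\psi$ and $(\mathrm H_{n-1})$ imply $\varphi$, and hence imply every $(\mathrm H_m)$.

Then $\mathcal C_n$ has a non-degenerate stabilizing functor by Theorem D(1). This contradicts Proposition 6.3. ∎
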